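\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal W}
\newcommand{\hy}{\hat y}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\TW}{\mathrm{TW}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tp}{\tilde p}
\newcommand{\tq}{\tilde q}
\newcommand{\tT}{\widetilde T}

\title[Cluster Expansions in Higher Rank]{Cluster Expansions in Higher Rank:\\ Weyl Tags, T-walks and Labeled Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the $T$-walk and labeled poset expansions of tagged arcs from $\SL_2$ to the Fock--Goncharov cluster algebras for $\SL_n$, where a notch is replaced by a Young diagram. For all tags, the cluster variable is an explicit product times the weight polynomial of a labeled poset, which has an infinite chain for each box. We then determine which tags always admit a finite poset: they are exactly the diagrams with at most one row. For arcs outside the triangulation we also give a finite signed sum over $T$-walks. It has no cancellation for diagrams with at most two rows, and hence for all tags in $\SL_3$.
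\end{abstract}

\tableofcontents

\section{Introduction}

A cluster variable is a Laurent polynomial in any initial cluster \cite{FZ02}, and one would like to write this polynomial down without mutating. For the cluster algebra of a marked surface \cite{FST08,FT18}, where the cluster variables are tagged arcs, this can be done with $T$-paths \cite{ST09}, snake graphs \cite{MSW11} or loop graphs \cite{Wi20}. Kantarc\i{} O\u{g}uz and Y\i ld\i r\i m \cite{KOY22} put the answer in the form
\begin{equation}\label{eq:old}
x_\gamma=x(T_0)\,\W(P_\gamma;\hy).
\end{equation}
Here $x(T_0)$ is a monomial, $P_\gamma$ is a finite labeled poset read off from the surface, and $\W$ is the generating function of its order ideals. They also evaluated \eqref{eq:old} by $T$-walks and by products of $2\times2$ matrices. Pilaud, Reading and Schroll \cite{PRS23} found the poset formula independently and included the arcs that agree with an arc of the triangulation up to tagging. The formulas were recently extended to punctured orbifolds in \cite{BKKKY26}.

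The cluster algebra of a surface is the case $n=2$ of the $\SL_n$ cluster algebras of Fock and Goncharov \cite{FG06}. In higher rank, changing a tag at a puncture becomes an action of the symmetric group $S_n$, which Goncharov and Shen \cite{GS18} realized by mutations. Fraser and Pylyavskyy \cite{FP21} developed the resulting notion of tagging. An arc $\gamma$ from $p$ to $q$ now gives cluster variables $x_\gamma^{I,J}$, where the tags $I,J$ are subsets of $\{1,\dots,n\}$ of sizes $k$ and $n-k$. We view $I=\{i_1<\dots<i_k\}$ as the Young diagram with parts $i_a-a$. A plain end is the empty diagram, and the notch of $\SL_2$ is a single box. As far as we know, no expansion formula was available for these tagged variables when $n>2$.

In Sections~\ref{sec:walks} and~\ref{sec:posets} we let the arc spiral into its punctures, and attach to it a set of $T$-walks, a minimal $T$-walk $\omega_0$ and a labeled poset $P_\gamma$. Each box of a tag $I$ at $p$ gives an infinite chain in $P_\gamma$ and one factor of an explicit product $D_{p,I}$ of binomials in the coefficients.

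\medskip
\noindent{\bf Theorem~\ref{thm:poset}.} For every $n$, every arc and all tags,
\[
x_\gamma^{I,J}=x(\omega_0)\,D_{p,I}\,D_{q,J}\,\W(P_\gamma;\hy).
\]

The proof is in Section~\ref{sec:matrices} and uses products of $n\times n$ matrices. In Section~\ref{sec:reduced} we absorb the two products into the sum.

\medskip
\noindent{\bf Theorem~\ref{thm:reduced}.} If $\gamma$ is not in the triangulation, then $x_\gamma^{I,J}$ is a finite sum of signed monomials indexed by reduced $T$-walks. All signs are positive if both tags have at most two rows.
\medskip

One would most like \eqref{eq:old} to hold as it stands, with a finite poset, for all tags. This is false already for $\SL_3$. In Section~\ref{sec:finite} we find the exact range in which it is true.

\medskip
\noindent{\bf Theorem~\ref{thm:finite}.} If both tags have at most one row, then $x_\gamma^{I,J}/x(\omega_0)$ is the weight polynomial of a finite poset labeled by single variables $\hy_v$. For every tag with two or more rows there is an arc for which no finite poset labeled by nonconstant monomials has this weight polynomial.
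\medskip

Several ingredients come from earlier work. For plain tags our formula combines the planar networks of \cite{FG06} with Propp's lattice of height functions \cite{Pr02}; the new content lies in the tags. Expansions for $\SL_n$ on unpunctured surfaces are studied by Dinh and Ip \cite{DI26}, and posets for Donaldson--Thomas $F$-polynomials by Weng \cite{We23}. Spiraling curves, and the idea of storing coefficients in the monodromy around a puncture, are taken from \cite{FG06,FT18}. For the birational $R$-matrix on a cylinder, Lam and Pylyavskyy \cite{LP13} and Chepuri and Lin \cite{CL20} gave formulas for certain cycles and for transpositions. Our rule that a path may not make a full turn on one wire is the analogue of a rule in their work. The determinants that give our signs are of the kind studied by Grinberg \cite{Gr22}.

We treat arcs, and triangulations without self-folded triangles, which is the setting of \cite{FP21}. For $n=2$, closed curves and self-folded triangles are covered by \cite{KOY22,PRS23}. We have not found a finite formula without signs for tags with three or more rows, although the coefficients are nonnegative by \cite{LS15}. Worked examples are in the appendix.

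\section{Preliminaries}

\subsection{Quivers from triangulations}
Fix $n\ge2$ and write $[k]=\{1,\dots,k\}$. Let $(S,M)$ be an oriented marked surface that is admissible in the sense of \cite{GS18}. This means that the genus plus $|M|$ is at least $3$, or that $S$ is an annulus with two marked points, and that $S$ is not a closed surface with one puncture. For $n=2$ we also exclude the sphere with three punctures.

A \emph{triangulation} is an ideal triangulation without self-folded triangles, and an \emph{arc} is an arc of some triangulation. We write $\tT$ for the lift of a triangulation $T$ to the universal cover of the punctured surface. The vertices of $\tT$ are cyclically ordered.

A \emph{lattice point} of a triangle is a triple $(a,b,c)$ of nonnegative integers with sum $n$. We read it as barycentric coordinates at the three vertices, taken clockwise. The lattice points cut the triangle into $n^2$ small triangles. The vertices of the quiver $Q_T$ are the lattice points other than the corners, and those on $\partial S$ are frozen. For each triangle and each $a+b+c=n-2$ we draw the cycle
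\begin{equation}\label{eq:cycle}
(a+1,b,c+1)\to(a+1,b+1,c)\to(a,b+1,c+1)\to(a+1,b,c+1),
\end{equation}
and then we cancel $2$-cycles. We use the same letter for a lattice point of $\tT$ and its image.

The initial seed has variables $x_v$ and principal coefficients $y_v$. At corners we put $x_v=1$. For mutable $v$ let
\[
X_v(x)=\prod_{v\to w}x_w\Big/\prod_{w\to v}x_w,\qquad \hy_v=y_vX_v(x).
\]
Every cluster variable is a Laurent monomial in the $x_v$ times $F(\hy)$, where its $F$-polynomial $F$ has constant term $1$ \cite{FZ07,DWZ10}.

Let $\tp$ be a lift of a puncture $p$ at which $T$ has $d$ corners. We have $d\ge2$. For $1\le i<n$, \emph{ring $i$} is the sequence $(v_m)_{m\in\mathbb Z}$ of lattice points with $\tp$-coordinate $i$, listed counterclockwise. Its image in $Q_T$ has period $\ell_i=d(n-i)\ge2$. The segment $v_mv_{m+1}$ lies in two small triangles. Call their third corners $v_m^+$ and $v_m^-$. Reading off the arrows at $v_m$ gives
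\begin{equation}\label{eq:delta}
X_{v_m}(x)=\frac{\delta_{m-1}(x)}{\delta_m(x)},\qquad\text{where}\quad \delta_m(x)=\frac{x_{v_m^+}\,x_{v_m^-}}{x_{v_m}\,x_{v_{m+1}}}.
\end{equation}
Hence the product of the $\hy_{v_m}$ over one period is $Y_i:=y_{v_1}\cdots y_{v_{\ell_i}}$. For $I\subseteq[n]$ we set
\[
D_{p,I}=\prod_{i<j,\ i\notin I,\ j\in I}\bigl(1-Y_iY_{i+1}\cdots Y_{j-1}\bigr).
\]
At a marked point on the boundary we set $D_{p,I}=1$.

\subsection{Flags}
Let $K$ be an algebraically closed field of characteristic zero. A \emph{decorated flag} is a sequence $A^i=a_1\wedge\dots\wedge a_i$ for $0\le i\le n$, where $a_1,\dots,a_n$ is a basis of $K^n$ with determinant $1$. A \emph{configuration} assigns a decorated flag to each vertex of $\tT$. We denote a vertex and its flag by the same letter.

Cut the clockwise order of the vertices to get a linear order. For a lattice point $v=(a,b,c)$ of a triangle $A<B<C$, put $\Delta_v=A^a\wedge B^b\wedge C^c\in K$. Moving the cut only amounts to changing the signs of some decorations. By \cite[Sections 9 and 10]{FG06}, the nonzero values $\Delta_v$ can be prescribed freely. Moreover, the $X_v(\Delta)$ depend only on the undecorated flags, and determine them up to $\mathrm{PGL}_n(K)$.

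\subsection{Flips and tags}
We use two known families of mutation sequences.

\begin{fact}[{\cite[Section 10]{FG06}, \cite{FP21}}]\label{fact:flip}
Any two triangulations are joined by flips. A flip from $T$ to $T'$ is a sequence of mutations taking $Q_T$ to $Q_{T'}$. Each of its exchange relations is a three-term Pl\"ucker relation among the determinants $A^a\wedge B^b\wedge C^c\wedge D^{d'}$ of the quadrilateral. The $X_v(\Delta)$ follow the mutation rule of the $\hy_v$ along the sequence.
\end{fact}

Since neither triangulation has a self-folded triangle, only opposite sides of the quadrilateral can be glued together. So these relations look the same on $S$ as on the cover.

\begin{fact}\label{fact:cycle}
Each puncture $p$ has a triangulation $T$ with no loop at $p$. For such a $T$, ring $i$ is an oriented cycle of length $\ell=\ell_i$ in $Q_T$ (its two arrows cancel if $\ell=2$). There is a sequence $\tau_{p,i}$ of mutations at its vertices, followed by a transposition of labels, that preserves $Q_T$ and has the following properties.
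\begin{enumerate}
\item[(a)] When all $y_v=1$, it multiplies each $x_{v_m}$ by $\delta_1(x)+\dots+\delta_\ell(x)$.
\item[(b)] On the coordinates $X_v(\Delta)$, it replaces the $i$-dimensional space of the flag at each lift of $p$ by the other monodromy invariant space between its two neighbors.
\item[(c)] The new variable at $v_m$ has $F$-polynomial
\[
F_m(y)=1+y_{v_{m-1}}+y_{v_{m-1}}y_{v_{m-2}}+\dots+y_{v_{m-1}}\cdots y_{v_{m-\ell+1}}.
\]
\end{enumerate}
\end{fact}

Everything except (c) is in \cite[Theorems 7.1, 7.7 and 8.2]{GS18}. For (c), the ring is the quiver of a punctured $\ell$-gon triangulated by radii, and $\tau_{p,i}$ notches every radius. The poset of a notched radius is a chain on the other radii \cite{PRS23}.

\begin{defn}
Apply any sequence of flips and moves $\tau_{p,i}$ to the initial seed. At each marked point $p$ keep an ordering $w_p$ of $[n]$. It starts as $(1,\dots,n)$, and $\tau_{p,i}$ swaps its entries in positions $i$ and $i+1$. Let $\gamma$ be an arc of the final triangulation, going from $p$ to $q$, and let $0<k<n$. The cluster variable at the point of $\gamma$ with coordinates $k$ at $p$ and $n-k$ at $q$ is denoted by $x_\gamma^{I,J}$, where $I=w_p([k])$ and $J=w_q([n-k])$. The sets $I,J$ are its \emph{tags}.
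\end{defn}

Our formulas will show that this variable depends only on $\gamma$, $I$ and $J$. The tag $[k]$ is \emph{plain}, and it is the only tag at a boundary point. The number of \emph{rows} of $I=\{i_1<\dots<i_k\}$ is the number of indices $a$ with $i_a>a$. From now on $T$ is the initial triangulation.

\section{Expansions via T-walks}\label{sec:walks}

Lift $\gamma$ to an arc from $\tp$ to $\tq$. We modify it so that it begins by turning around $\tp$, with $\tp$ on its left, and ends by turning around $\tq$, with $\tq$ on its right. At a puncture the turning goes on forever. At a boundary point it stops on a boundary segment. The triangles of $\tT$ crossed by this curve, in minimal position, form the \emph{strip} of $\gamma$. If $\gamma\in T$, the curve crosses the lift of $\gamma$ itself.

The \emph{edges} of the strip are the edges of $\tT$ that the curve meets. The other sides of its triangles form the left and right \emph{borders}. The \emph{first spiral} consists of the triangles entered and left through edges at $\tp$. The \emph{second spiral} is defined in the same way at $\tq$.

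In a triangle of the strip, let $L$ and $R$ be the left and right ends of the entry side, and let $N$ be the third vertex. We take coordinates in the order $L,N,R$. For $a+b+c=n-1$, the \emph{node} $[a,b,c]$ is the small triangle with corners
\[
v_L=(a+1,b,c),\qquad v_N=(a,b+1,c),\qquad v_R=(a,b,c+1).
\]
Two nodes that share a side on an edge of the strip are identified. For each $a+b+c=n-2$ there are two weighted steps:
\begin{align*}
\text{a \emph{right step} }&[a+1,b,c]\to[a,b+1,c]&&\text{of weight } x_{(a,b+1,c+1)}/x_{(a+1,b,c+1)},\\
\text{a \emph{left step} }&[a,b,c+1]\to[a,b+1,c]&&\text{of weight } x_{(a+1,b+1,c)}/x_{(a+1,b,c+1)}.
\end{align*}
This is a planar acyclic network. We number the nodes on an edge $E$ by $1,\dots,n$ from right to left. We write $(E,j)$ for the lattice point of $E$ with coordinate $j$ at the left end. Finally, put
\[
J^*=\{n+1-j: j\in[n]\setminus J\}.
\]

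\begin{defn}
A \emph{$T$-walk} is a family $\omega$ of $k$ node-disjoint paths along the strip that cross all sufficiently early edges at the nodes $I$, and all sufficiently late edges at the nodes $J^*$. Choose such an early edge $E$ and such a late edge $E'$, and set
\[
x(\omega)=\prod_{i\in I}x_{(E,i)}\cdot\prod(\text{weights of the steps between $E$ and $E'$})\cdot\prod_{j\in J^*}x_{(E',j-1)}^{-1}.
\]
The set of $T$-walks is denoted by $\TW(\gamma)$.
\end{defn}

Before $E$ the paths take only left steps, and after $E'$ only right steps. Their weights telescope, so $x(\omega)$ does not depend on $E$ and $E'$. Note that $T$-walks exist. We can move the paths one at a time to the $k$ rightmost nodes in the first spiral, keep them there, and spread them out in the second spiral. For $n=2$ the nodes are vertices of $\tT$, and a $T$-walk runs along edges of $\tT$.

Draw each path as a curve through the small triangles. The \emph{height} $h(v)$ of a lattice point $v$ of the strip is the number of paths passing to its right.

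\begin{lemma}\label{lem:height}
Taking heights is a bijection from $\TW(\gamma)$ to the set of integer functions $h$ such that:
\begin{enumerate}
\item[(H1)] $h(v_R)\le h(v_N)\le h(v_L)\le h(v_R)+1$ for every node of every triangle;
\item[(H2)] $h=k$ on the left border and $h=0$ on the right border;
\item[(H3)] $h(E,j)=|I\cap[j]|$ on all sufficiently early edges, and $h(E,j)=|J^*\cap[j]|$ on all sufficiently late edges.
\end{enumerate}
There is a least such function $h_0$. For each integer $m$, only finitely many of them satisfy $\sum_v(h(v)-h_0(v))\le m$.
\end{lemma}

\begin{proof}
A curve enters a node through the side $v_Lv_R$ and leaves through one of the other two sides. At most one curve does so, which is (H1). The other two conditions are clear. Conversely, every side of a small triangle is a side of a node. So (H1) says that each side is crossed by at most one level curve of $h$, in the forward direction. These level curves are the paths.

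The conditions are preserved by pointwise maxima and minima. In the first spiral a path never moves towards $\tp$. So $h$ increases weakly along each ring, starting from the value prescribed by (H3). In the second spiral $h$ decreases weakly along each ring, down to its prescribed value. It follows that only finitely many height functions lie below a given one, so $h_0$ exists. It also follows that if $h>h_0$ at a point far inside a spiral, then $h>h_0$ on a long stretch of its ring. This proves the last claim.
\end{proof}

Let $\omega_0$ be the \emph{minimal $T$-walk}, with height $h_0$. For a $T$-walk $\omega$ with height $h$, put $y(\omega)=\prod_vy_v^{h(v)-h_0(v)}$. This is a finite product, and it involves only points in the interior of the strip.

\begin{lemma}\label{lem:weight}
We have $x(\omega)=x(\omega_0)\prod_vX_v(x)^{h(v)-h_0(v)}$.
\end{lemma}

\begin{proof}
Write a cycle \eqref{eq:cycle} as $u\to u'\to u''\to u$. The right step through it is taken $h(u')-h(u)$ times, and the left step is taken $h(u)-h(u'')$ times. Together they contribute
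\[
\Bigl(\frac{x_{u''}}{x_u}\Bigr)^{h(u')-h(u)}\Bigl(\frac{x_{u'}}{x_u}\Bigr)^{h(u)-h(u'')}
=\Bigl(\frac{x_{u'}}{x_{u''}}\Bigr)^{h(u)}\Bigl(\frac{x_{u''}}{x_u}\Bigr)^{h(u')}\Bigl(\frac{x_u}{x_{u'}}\Bigr)^{h(u'')}.
\]
Multiply over all cycles and divide by the same product for $h_0$.
\end{proof}

\begin{thm}\label{thm:walk}
For every arc $\gamma$ and all tags $I,J$, we have, as power series in $y$,
\[
x_\gamma^{I,J}=D_{p,I}\,D_{q,J}\sum_{\omega\in\TW(\gamma)}x(\omega)\,y(\omega).
\]
\end{thm}

We prove this in Section~\ref{subsec:proof}.

\section{Expansions via labeled posets}\label{sec:posets}

For a poset $P$ whose elements carry labels, the \emph{weight polynomial} $\W(P)$ is the sum, over the finite order ideals of $P$, of the product of the labels in the ideal. We keep this name when $P$ is infinite and $\W(P)$ is a power series.

Consider the pairs $(v,m)$, where $v$ is a lattice point of the strip and $m\in\mathbb Z$. For every node of every triangle and every $m$, impose the relations
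\begin{equation}\label{eq:order}
(v_L,m)\prec(v_N,m)\prec(v_R,m)\prec(v_L,m+1).
\end{equation}
These generate a partial order. To see this, choose a function $\phi$ on the strip that is affine on each triangle and satisfies $\phi(L)<\phi(R)$ and $\phi(N)=(\phi(L)+\phi(R))/2$. Such a function extends from one edge to the whole strip, in both directions. The pair $(m,\phi(v))$ increases lexicographically along \eqref{eq:order}, so there are no cycles.

\begin{defn}
The labeled poset $P_\gamma$ consists of the pairs $(v,m)$ with $h_0(v)<m\le h(v)$ for some height function $h$, with the induced order. The label of $(v,m)$ is $\hy_v$.
\end{defn}

For $n=2$ and plain tags, the elements are the crossings of $\gamma$ with $T$. Up to the orientation convention, $P_\gamma$ is then the fence poset of \cite{KOY22}. In general, a path that starts at node $i_a$ can cross each of the rings $a,\dots,i_a-1$ arbitrarily early. This gives one infinite chain for each box of $I$, and the same holds for $J$.

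\begin{thm}\label{thm:poset}
For every arc $\gamma$ and all tags $I,J$,
\[
x_\gamma^{I,J}=x(\omega_0)\,D_{p,I}\,D_{q,J}\,\W(P_\gamma;\hy).
\]
In particular, the $F$-polynomial of $x_\gamma^{I,J}$ is $D_{p,I}D_{q,J}\W(P_\gamma;y)$, and $x(\omega_0)$ gives its $g$-vector.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:walk} and Lemma~\ref{lem:weight}, it is enough to show that
\[
h\longmapsto\{(v,m):h_0(v)<m\le h(v)\}
\]
is a bijection from height functions to finite ideals of $P_\gamma$. Condition (H1) says exactly that $\{(v,m):m\le h(v)\}$ is closed downwards under \eqref{eq:order}. So the map is well defined, and it is clearly injective.

A finite ideal $\mathfrak a$ is contained in the image of some height function $h'$, because we can take a maximum of finitely many height functions. Then $\mathfrak a\cup\{(v,m):m\le h_0(v)\}$ is closed downwards. It therefore comes from a function $h$ that satisfies (H1) and $h_0\le h\le h'$. These bounds imply (H2) and (H3).
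\end{proof}

\begin{remark}\label{rem:reverse}
The two ends of $\gamma$ play the same role. The reversed arc has the same strip. Let $\sigma(v)$ be the sum of the coordinates of $v$ at vertices on the left border. Then $h\mapsto h-\sigma+n-k$ takes the height functions of $\gamma$ to those of the reversed arc, which has $n-k$ paths and tags $J,I$. Indeed, the substitution rotates the chain of inequalities in (H1) by one place, and (H2) and (H3) are checked directly. The function $h-h_0$ is unchanged.
\end{remark}

\section{Expansions via matrices}\label{sec:matrices}

We first express $x_\gamma^{I,J}$ as a determinant of eigenvectors. We then expand this determinant along the strip.

\subsection{Realizing seeds by flags}
Let $K$ be an algebraic closure of $\mathbb C(x,y)$. Let $H\subset K^\times$ be the group of elements that have a positive power equal to a constant times a Laurent monomial in $y$. We write $f\equiv f'$ if $f\in Hf'$.

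Let $\Sigma$ be a seed whose quiver comes from a triangulation. A configuration \emph{realizes} $\Sigma$ if $\Delta_v\equiv x_v(\Sigma)$ at every lattice point of the cover, and $X_v(\Delta)=\hy_v(\Sigma)$ at every mutable one.

\begin{lemma}\label{lem:realize}
The initial seed has a realization. In it, for each deck transformation $g$, there is $\rho(g)\in\SL_n(K)$ with $\rho(g)A^i\equiv(gA)^i$ for all vertices $A$ and all $i$.
\end{lemma}

\begin{proof}
We look for $\Delta_v=x_vu_v$, where the $u_v$ are Laurent monomials in $y$ with $X_v(u)=y_v$. We choose them one triangle at a time along the dual tree of $\tT$. Within a triangle we go row by row, starting from the side through which we entered. The equation at a point of one row involves the next row only through the ratio of two adjacent entries. So the equations can always be solved.

The configurations $A\mapsto A$ and $A\mapsto gA$ have the same coordinates $X_v$. Hence $\rho(g)A^i=c_{A,i}(gA)^i$ for some $\rho(g)\in\SL_n(K)$ and some scalars $c_{A,i}$. In any triangle we have $c_{A,a}c_{B,b}c_{C,c}\equiv1$ whenever $a+b+c=n$. Comparing the points $(a+1,0,c)$ and $(a,1,c)$ gives $c_{A,a}\equiv c_{B,1}^{\,a}$. Since $c_{A,n}=1$ and $H$ is closed under taking roots, all the scalars lie in $H$.
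\end{proof}

\begin{lemma}\label{lem:ring}
Consider a configuration with all $\Delta_v\ne0$ that is equivariant as in Lemma~\ref{lem:realize}. Let $A$ be the flag at a lift of a puncture, with basis $a_1,\dots,a_n$. Let $g$ be the clockwise full turn around it, and let $\lambda_1,\dots,\lambda_n\in H$ be the diagonal entries of $\rho(g)$ in this basis. Then
\[
\lambda_i/\lambda_{i+1}=X_{v_1}(\Delta)\cdots X_{v_{\ell}}(\Delta),\qquad \ell=\ell_i.
\]
If $a_i$ and $a_{i+1}$ are eigenvectors, then replacing $A^i$ by $(1-\lambda_i/\lambda_{i+1})A^{i-1}\wedge a_{i+1}$ multiplies $\Delta_{v_m}$ by $-\delta_{m-1}(\Delta)\,F_m(X(\Delta))$.
\end{lemma}

\begin{proof}
Cut the cyclic order just before $A$. Let $\theta_m(u)$ be the determinant $\Delta_{v_m}$ with $a_i$ replaced by the vector $u$, and put $\zeta_m=\theta_m(a_{i+1})/\theta_m(a_i)$. The three-term Pl\"ucker relation reads
\[
\theta_{m+1}(a_i)\,\theta_m(a_{i+1})=\Delta_{v_m^+}\Delta_{v_m^-}+\theta_m(a_i)\,\theta_{m+1}(a_{i+1}).
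\]
Thus $\zeta_m-\zeta_{m+1}=\delta_m(\Delta)$.

The covector $\theta_{m-\ell}\circ\rho(g)$ is proportional to $\theta_m$. So $\zeta_{m-\ell}=(\lambda_i/\lambda_{i+1})\zeta_m+c$ with $c$ independent of $m$, and $c=0$ if $a_i,a_{i+1}$ are eigenvectors. It follows that $\delta_{m-\ell}/\delta_m=\lambda_i/\lambda_{i+1}$, and the first claim follows from \eqref{eq:delta}. The replacement multiplies $\Delta_{v_m}$ by
\[
(1-\lambda_i/\lambda_{i+1})\zeta_m=\zeta_m-\zeta_{m-\ell}=-(\delta_{m-1}+\dots+\delta_{m-\ell}),
\]
which is $-\delta_{m-1}F_m(X(\Delta))$, again by \eqref{eq:delta}.
\end{proof}

Fix a realization of the initial seed. By Lemma~\ref{lem:ring}, at each lift of a puncture we have
\begin{equation}\label{eq:eigen}
\lambda_i/\lambda_j=Y_i\cdots Y_{j-1}\qquad(i<j).
\end{equation}
The eigenvalues are therefore distinct, and there is an eigenbasis $e_1,\dots,e_n$ with $A^i=e_1\wedge\dots\wedge e_i$. At a boundary point we take any basis with this property. Let $e_j$ and $e'_j$ be these bases at $\tp$ and $\tq$, and write $e_I=\bigwedge_{i\in I}e_i$.

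\begin{prop}\label{prop:det}
We have $x_\gamma^{I,J}\equiv D_{p,I}\,D_{q,J}\cdot e_I\wedge e'_J$.
\end{prop}

\begin{proof}
We show by induction that every seed reached by flips and moves $\tau_{p,i}$ is realized by a configuration whose flag at each lift of $p$ satisfies
\begin{equation}\label{eq:flag}
A^i\equiv D_{p,w_p([i])}\,e_{w_p([i])}\qquad\text{for all } i.
\end{equation}
Such a configuration is still equivariant for $\rho$. The proposition is the relation $\Delta_v\equiv x_v(\Sigma)$ at a point of $\gamma$.

For a flip we keep the configuration. By Fact~\ref{fact:flip}, each exchange relation has the form $xx'\equiv x_1x_2(1+\hy)$. The matching Pl\"ucker relation is $\Delta\Delta'=\Delta_1\Delta_2(1+X)$, with $X=\hy$. So $\Delta'\equiv x'$.

For $\tau_{p,i}$ we make the replacement of Lemma~\ref{lem:ring} at all lifts of $p$. The new $X_v(\Delta)$ are correct by Fact~\ref{fact:cycle}(b). By (c) and the separation formula \cite[Corollary 6.3]{FZ07}, the new variable at $v_m$ is, modulo $H$, a Laurent monomial in the current cluster times $F_m(\hy)$. Setting $y=1$ and using (a) and \eqref{eq:delta} shows that this monomial is $x_{v_m}\delta_{m-1}(x)$. This agrees with Lemma~\ref{lem:ring}. No other variable and no other $\Delta_v$ changes.

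It remains to check \eqref{eq:flag}. Put $U=w_p([i-1])$, $\alpha=w_p(i)$ and $\beta=w_p(i+1)$, and drop $p$ from the notation. The new $A^i$ is
\[
\equiv(1-\lambda_\alpha/\lambda_\beta)\,\frac{D_U\,D_{U\cup\{\alpha,\beta\}}}{D_{U\cup\{\alpha\}}}\;e_{U\cup\{\beta\}}.
\]
Compare $D_{U\cup\{\alpha\}}D_{U\cup\{\beta\}}$ with $D_UD_{U\cup\{\alpha,\beta\}}$. Every pair $\{i',j'\}$ other than $\{\alpha,\beta\}$ contributes equally to both. The pair $\{\alpha,\beta\}$ contributes once to the first and not to the second. By \eqref{eq:eigen}, the scalar above is therefore $\equiv D_{U\cup\{\beta\}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:walk}}\label{subsec:proof}
Cut the cyclic order just before $\tp$. Then $L<N<R$ in every triangle of the strip. To the node $[a,b,c]$ attach the covector
\[
\xi_{abc}(u)=u\wedge L^a\wedge N^b\wedge R^c.
\]
Identified nodes get the same covector. For $a+b+c=n-2$, the Pl\"ucker relation gives
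\[
\Delta_{(a+1,b,c+1)}\,\xi_{a,b+1,c}=\Delta_{(a,b+1,c+1)}\,\xi_{a+1,b,c}+\Delta_{(a+1,b+1,c)}\,\xi_{a,b,c+1}.
\]
Use the step weights of Section~\ref{sec:walks} with $\Delta$ in place of $x$. The relation then says that the covector at a node is the weighted sum of the covectors at its two predecessors. So for an edge $E$ and a later edge $E'$ we have
\[
\xi_{E',j}=\sum_i\mathcal M_{ij}\,\xi_{E,i},
\]
where $\mathcal M_{ij}$ is the total weight of the paths from node $i$ of $E$ to node $j$ of $E'$. The matrix $\mathcal M$ is a product of $n\times n$ matrices, one for each triangle.

Take $E$ with left end $\tp$ and $E'$ with right end $\tq$. The covector $\xi_{E,i}$ vanishes on $e_1,\dots,e_{i-1}$, and $\xi_{E,i}(e_i)=\pm\Delta_{(E,i)}$. Let $f_1,\dots,f_n$ be the basis dual to the $\xi_{E,i}$, rescaled so that $\xi_{E,i}(f_i)=\xi_{E,i}(e_i)$. Then
\[
f_i\in e_i+\langle e_1,\dots,e_{i-1}\rangle.
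\]
Similarly, $\xi_{E',j}$ vanishes on $e'_1,\dots,e'_{n-j}$ and takes the value $\pm\Delta_{(E',j-1)}$ on $e'_{n+1-j}$. Dividing it by this value gives a covector
\[
\bar\xi_j\in e'^*_{n+1-j}+\langle e'^*_l: l>n+1-j\rangle,
\]
where $e'^*_l$ is the basis dual to $e'_l$. The signs here do not depend on $E$ or $E'$. The Lindstr\"om--Gessel--Viennot lemma \cite{GV85}, together with Lemma~\ref{lem:weight} applied to $\Delta$, gives
\begin{equation}\label{eq:lgv}
\det\bigl(\bar\xi_j(f_i)\bigr)_{i\in I,\,j\in J^*}=\pm\,\Delta(\omega_0)\sum_\omega\prod_v\hy_v^{\,h(v)-h_0(v)}.
\end{equation}
Here $\Delta(\omega_0)\equiv x(\omega_0)$, and the sum is over the $T$-walks that cross $E$ at $I$ and $E'$ at $J^*$.

Extend the valuation ``lowest total degree in $y$'' to $K$. If $p$ is a puncture, moving $E$ back by one full turn replaces $f_i$ by $\lambda_i^{-1}\rho(g)f_i$. This multiplies the coefficient of $e_l$ by $\lambda_l/\lambda_i$, which has positive valuation for $l<i$ by \eqref{eq:eigen}. So $f_i\to e_i$ as $E$ recedes.

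If $q$ is a puncture, moving $E'$ forward by one full turn is also a clockwise turn, now around $\tq$. It multiplies the coefficient of $e'^*_l$ in $\bar\xi_j$ by $\lambda'_{n+1-j}/\lambda'_l$, where $\lambda'_l$ are the eigenvalues at $\tq$. So $\bar\xi_j\to e'^*_{n+1-j}$. At a boundary point the tag is plain, and by triangularity no limit is needed.

The left side of \eqref{eq:lgv} thus tends to $\pm\, e_I\wedge e'_J$, and the sum tends to the sum over all of $\TW(\gamma)$. By Proposition~\ref{prop:det},
\[
x_\gamma^{I,J}=u\cdot D_{p,I}D_{q,J}\sum_{\omega\in\TW(\gamma)}x(\omega)y(\omega)\qquad\text{for some }u\in H.
\]
Both $x_\gamma^{I,J}$ and the factor after $u$ are power series in $y$ whose constant term is a Laurent monomial in $x$ with coefficient $1$. A power of $u$ is a constant times a monomial in $y$, so $u$ must be a constant. Comparing constant terms gives $u=1$. \qed

\section{Expansions via reduced T-walks}\label{sec:reduced}

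We now cancel the product $D_{p,I}$ against the first spiral. Suppose that $p$ is a puncture. If $\gamma\notin T$, let $\triangle_0$ be the first triangle crossed by the lift of $\gamma$. If $\gamma\in T$, let it be the triangle of the strip just before that lift.

\emph{Wire $i$} consists of the nodes with $\tp$-coordinate $i-1$ in $\triangle_0$ and in the earlier triangles. We number them backwards by their \emph{depth} $t=0,1,2,\dots$. Wire $n$ has a single node. A left step lowers the depth by one. For $i<n$, the node of depth $t$ on wire $i$ is entered by exactly one right step, which comes from depth
\[
\beta_i(t)=t-\lfloor t/(n-i)\rfloor
\]
on wire $i+1$. Note that $\beta_i$ grows in steps of $0$ or $1$, that $\beta_i(t)=t$ for $0\le t<n-i$, and that $\beta_i(t+\ell_i)=\beta_i(t)+\ell_{i+1}$, where $\ell_n=0$.

Exactly one point of ring $i$ lies between the right steps that enter depths $t$ and $t+1$ of wire $i$. Let $z_{i,t}$ be its variable $\hy$. It has period $\ell_i$ in $t$. The nodes on the side of $\triangle_0$ opposite $\tp$ are the depths $0,\dots,n-1$ of wire $1$. Let $z_{0,t}$ belong to the point of this side between depths $t$ and $t+1$, and let $\beta_0(t)=t$.

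A \emph{head} is a family of disjoint paths $\pi_1,\dots,\pi_k$ that start infinitely far back on the wires $i_1<\dots<i_k$ of $I$ and end on this side. We record it by an array $(t_{a,i})$ with $0\le i<i_a$. The \emph{exit} $t_{a,0}$ is the depth at which $\pi_a$ ends. For $i\ge1$, the path $\pi_a$ enters wire $i$ at depth $t_{a,i}$ and leaves it at depth
\[
s_{a,i}=\beta_{i-1}(t_{a,i-1}).
\]
An array with decreasing exits is a head exactly when, on every wire $i$,
\begin{equation}\label{eq:inter}
s_{a,i}\le t_{a,i}\quad(i<i_a),\qquad\qquad t_{a+1,i}<s_{a,i}\quad(i\le i_a).
\end{equation}
The array $t_{a,i}=k-a$ is the least head. The height at the point of $z_{i,t}$, for $i\ge1$, is
\begin{equation}\label{eq:headheight}
|I\cap[i]|+\#\{a: i_a>i,\ t_{a,i}>t\}.
\end{equation}
So raising $t_{a,i}$ from $t$ to $t+1$ multiplies the weight by $z_{i,t}$.

\begin{defn}
A \emph{reduced head} is an array of depths $(t_{a,i})$, strictly decreasing in $a$, such that \eqref{eq:inter} holds on the wires $i\in I$, and such that on each wire $i\notin I$ the matrix
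\[
B_i=\bigl(\mathbf 1[\,0\le t_{a,i}-s_{b,i}<\ell_i\,]\bigr)_{a,b\,:\ i_a,i_b>i}
\]
is invertible. Its \emph{sign} is $\prod_{i\notin I}\det B_i$, and its heights are given by \eqref{eq:headheight}.
\end{defn}

The ones in each row of $B_i$ are consecutive, so $B_i$ is totally unimodular and the sign is $\pm1$. There are finitely many reduced heads, because the entries on each wire are bounded in terms of those on the previous wire.

Let $\gamma\notin T$. A $T$-walk splits into a head, a middle part between the first and last edges crossed by $\gamma$, and a \emph{tail}. By Remark~\ref{rem:reverse}, a tail is a head for the reversed arc. A \emph{reduced $T$-walk} consists of a reduced head, a middle part and a reduced tail that fit together. Its sign is the product of the two signs. At a boundary point, every head or tail counts as reduced, with sign $1$.

\begin{thm}\label{thm:reduced}
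If $\gamma\notin T$, then
\[
x_\gamma^{I,J}=x(\omega_0)\sum_{\omega\ \mathrm{reduced}}\sgn(\omega)\prod_v\hy_v^{\,h(v)-h_0(v)},
\]
and the sum is finite. If $I$ and $J$ have at most two rows each, then all signs are $+1$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:poset} it is enough to fix the exits and show that $D_{p,I}$ times the sum over heads is the signed sum over reduced heads. Put $c_i(t)=z_{i,0}\cdots z_{i,t-1}$. Up to a factor depending only on the exits, an array has weight $\prod_a\prod_{1\le i<i_a}c_i(t_{a,i})$. Define power series by $\varphi_j(j,t)=1$ and
\[
\varphi_j(i,t)=\sum_{t'\ge t}c_i(t')\,\varphi_j(i+1,\beta_i(t'))\qquad(1\le i<j).
\]
Descending induction on $i$ gives $\varphi_j(i,t+\ell_i)=Y_i\cdots Y_{j-1}\,\varphi_j(i,t)$. Therefore
\begin{equation}\label{eq:window}
(1-Y_i\cdots Y_{j-1})\,\varphi_j(i,t)=\sum_{t\le t'<t+\ell_i}c_i(t')\,\varphi_j(i+1,\beta_i(t')).
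\end{equation}

Let $\Phi_i(s)=\det\bigl(\varphi_{i_a}(i,s_b)\bigr)$, where $a$ and $b$ run over the indices with $i_a,i_b\ge i$. Subtracting from each column the previous one gives
\begin{equation}\label{eq:Phi}
\Phi_i(s)=\sum_{t}\ \prod_{a\,:\,i_a>i}c_i(t_a)\cdot\Phi_{i+1}(\beta_i(t)),
\end{equation}
where $t$ runs over the solutions of \eqref{eq:inter} on wire $i$. If $i\in I$, this step also uses that the first row consists of ones. Iterating \eqref{eq:Phi} shows that $\Phi_1$, evaluated at the exits, is the sum over heads.

Now expand $D_{p,I}\Phi_1$ in the same way. On a wire $i\in I$ use \eqref{eq:Phi}. On a wire $i\notin I$, first multiply the row of each $j\in I$ with $j>i$ by the factor $1-Y_i\cdots Y_{j-1}$ of $D_{p,I}$. Then \eqref{eq:window} and the Cauchy--Binet formula give \eqref{eq:Phi} with $t$ running over all decreasing sequences, and with the extra coefficient $\det B_i$. Each factor of $D_{p,I}$ is used exactly once, and the result is the signed sum over reduced heads.

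The size of $B_i$ is at most the number of rows of $I$. Suppose that it is $2$, with entries built from $t_1>t_2$ and $s_1\ge s_2$. Both $t_1-s_1$ and $t_2-s_2$ lie between $t_2-s_1$ and $t_1-s_2$. So if both off-diagonal entries are $1$, then so are both diagonal entries. Hence $\det B_i\ge0$.
\end{proof}

For a tag with two rows, the rule is easy to state. On a wire $i\notin I$ no path makes a full turn. The two paths may overlap there only if together they make at least one full turn.

\begin{remark}\label{rem:radial}
Suppose that $\gamma\in T$ and $J$ is plain. Every $T$-walk uses all $k$ nodes of $\triangle_0$ with $N$-coordinate $n-k$, and is forced from there on. The same is true of the heads with exits $k-1,\dots,0$. So Theorem~\ref{thm:reduced} holds in this case too, with the sum taken over the reduced heads with these exits.
\end{remark}

\section{The case of finite posets}\label{sec:finite}

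Some restriction on labels is needed before we ask for a finite poset. With arbitrary quotients of monomials as labels, any polynomial with positive coefficients and constant term $1$ is the weight polynomial of a chain. For triangulations without self-folded triangles, the labels in \cite{KOY22,PRS23} are single variables. We obtain single variables in the positive direction, and we rule out all nonconstant monomials in the negative one.

\begin{thm}\label{thm:finite}\leavevmode
\begin{enumerate}
\item If $I$ and $J$ have at most one row each, then for every arc $\gamma$ there is a finite poset $P^{\mathrm{fin}}_\gamma$, labeled by single variables $\hy_v$, such that
\[
x_\gamma^{I,J}=x(\omega_0)\,\W(P^{\mathrm{fin}}_\gamma;\hy).
\]
\item Let $I$ have at least two rows and let $J$ be plain. Suppose that $T$ has no loop at $p$, that $q\ne p$, and that $\gamma$ has exactly one crossing with $T$. Then the $F$-polynomial of $x_\gamma^{I,J}$ is not the weight polynomial of a finite poset labeled by nonconstant monomials.
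\end{enumerate}
\end{thm}

The situation in (2) occurs on the once-punctured triangle, for every $n$ and every such $I$. Part (1) covers all tags when $n=2$.

\subsection{Tags with one row}
We recognize posets by the following form of Birkhoff's theorem.

\begin{lemma}\label{lem:birkhoff}
Let $\mathcal F$ be a nonempty finite family of finite sets, closed under union and intersection. Suppose that from each nonempty member we can remove one element and stay in $\mathcal F$. Then $\mathcal F$ is the set of ideals of a partial order on its union.
\end{lemma}

\begin{proof}
The family contains $\varnothing$. Let $\langle e\rangle$ be the smallest member containing $e$, and put $e'\preceq e$ if $e'\in\langle e\rangle$. The members of $\mathcal F$ are the ideals of this preorder. The only removable element of $\langle e\rangle$ is $e$, so $\langle e\rangle=\langle e'\rangle$ forces $e=e'$.
\end{proof}

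\begin{proof}[Proof of Theorem~\ref{thm:finite}(1)]
Write $I=[k-1]\cup\{j\}$. Only $\pi_k$ visits the wires $k,\dots,j-1$. Call $t_{k,i}-s_{k,i}$ its \emph{stay} on wire $i$, for $k\le i<j$, and call the stay \emph{short} if it is less than $\ell_i$. We define stays in the tail in the same way.

\emph{Case 1: $\gamma\notin T$, or one of the tags is plain.} We use Theorem~\ref{thm:reduced} and Remark~\ref{rem:radial}, reversing $\gamma$ if necessary. The reduced $T$-walks are then the $T$-walks in which all stays are short. Let $\mathcal F$ be the corresponding family of ideals of $P_\gamma$. Union and intersection act on the depths by maximum and minimum, and $\beta_i$ is monotone. So $\mathcal F$ is closed under both.

Take a nonempty member. Suppose that some stay is positive, say in the head. Choose the largest such $i$ and lower $t_{k,i}$ by one. This removes one element and does not affect the tail. The stay on wire $i+1$, if there is one, goes from $0$ to at most $1$, and so it is still short. If all stays are zero, remove any maximal element of the ideal; the stays are then at most $1$. Now Lemma~\ref{lem:birkhoff} applies.

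\emph{Case 2: $\gamma\in T$ and neither tag is plain.} Paths move only to the right in the first spiral and only to the left in the second, and $J^*\subseteq[k+1]$. So a $T$-walk crosses $\gamma$ either at $[k-1]\cup\{k+1\}$ or at $[k]$. These two states differ in the height of the point $v=(k,n-k)$ of $\gamma$. Put $\tau=0$ in the first state and $\tau=t_{k,k}+1$ in the second. In both states $\pi_k$ leaves wire $k+1$ at depth $\beta_k(\tau-1)$, since $\beta_k(-1)=0$.

Let $G(\tau)$ be the total weight, on the first spiral, of the choices with given $\tau$ and with short stays on the wires above $k$. We include the factor $\hy_v$ when $\tau\ge1$. By \eqref{eq:window}, making these stays short uses up all factors of $D_{p,I}$ except $1-\Lambda$, where $\Lambda=Y_k\cdots Y_{j-1}$. With $\ell=\ell_k$ we have
\[
G(\tau+\ell)=\Lambda\, G(\tau),\qquad G(1)=\hy_v\,G(0).
\]
Define $\tau',G',\Lambda',\ell'$ in the same way at the other end. Since $\tau=0$ exactly when $\tau'=0$, Theorem~\ref{thm:poset} gives
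\begin{align*}
x_\gamma^{I,J}/x(\omega_0)&=(1-\Lambda)(1-\Lambda')\Bigl(G(0)G'(0)+\hy_v^{-1}\sum_{\tau,\tau'\ge1}G(\tau)G'(\tau')\Bigr)\\
&=\bigl(G(0)-G(\ell)\bigr)\bigl(G'(0)-G'(\ell')\bigr)+\hy_v^{-1}\sum_{\tau=1}^{\ell}\sum_{\tau'=1}^{\ell'}G(\tau)G'(\tau').
\end{align*}
The two negative terms cancel the summands $(\ell,1)$ and $(1,\ell')$. The term $G(\ell)G'(\ell')$ is $\hy_v$ times the summand $(\ell,\ell')$.

The result is the total weight of the following family $\mathcal F$. Take the ideals whose stays on the higher wires are short, and for which
\[
\tau\le\ell,\qquad\tau'\le\ell',\qquad \tau=\ell\Rightarrow\tau'\ge2,\qquad\tau'=\ell'\Rightarrow\tau\ge2.
\]
For each of them with $(\tau,\tau')=(\ell,\ell')$, take also its union with a new element $*$ labeled $\hy_v$. This family is closed under union and intersection.

To remove an element, remove $*$ if it is present. Otherwise shorten a positive stay on a higher wire, as in Case 1. If there is none, pass from $(1,1)$ to $(0,0)$, or lower one of $\tau,\tau'$ by one. The conditions above block both choices only if $\tau=\tau'=\ell=\ell'=2$. In that case $n=2$ and both ends of $\gamma$ have valence $2$, so $S$ is the excluded sphere with three punctures. Again Lemma~\ref{lem:birkhoff} applies.
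\end{proof}

\subsection{Tags with several rows}
The obstruction is an $F$-polynomial of type $D_4$.

\begin{lemma}\label{lem:D4}
Let $\mathcal C$ be the class of weight polynomials of finite posets labeled by nonconstant monomials. It is closed under setting a variable to zero. It is also closed under taking the part of top degree in one variable and dividing by its lowest term. It does not contain
\[
\Psi=(1+\alpha)(1+\mu)(1+\nu)+\zeta\,(\alpha\mu+\alpha\nu+\mu\nu+2\alpha\mu\nu)+\zeta^2\alpha\mu\nu.
\]
\end{lemma}

\begin{proof}
Consider the elements whose label involves the given variable. The first operation deletes the filter they generate, and the second deletes the ideal they generate.

Suppose that $\Psi=\W(P)$. Each of $\alpha,\mu,\nu$ is a term of $\Psi$, and $\Psi$ has degree one in it. So each labels a minimal element and occurs in no other label. The remaining labels are powers of $\zeta$ of total degree two. None of $\zeta,\zeta\alpha,\zeta\mu,\zeta\nu$ is a term. Hence the term $\zeta\alpha\mu$ gives an element labeled $\zeta$ that lies above $\alpha$ and $\mu$ but not above $\nu$. The terms $\zeta\alpha\nu$ and $\zeta\mu\nu$ give two more such elements. That makes three, a contradiction.
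\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}(2)]
We write $y$ in place of $\hy$. By the hypotheses, the variables $z_{i,t}$ with $1\le i<n$ and $0\le t<\ell_i$, the variables $z_{0,t}$, and the variables inside the second triangle crossed by $\gamma$ are all distinct. Since $J$ is plain, no other labels occur in $P_\gamma$.

Let $a$ be the least index with $i_a>a$. Since $I$ has at least two rows, $a<k$. Put $r=i_a-1$, $c=k-a$ and $\ell=\ell_r$. Then $a\le r\le n-2$ and $1\le c\le n-r-1$, and in particular $\ell\ge4$. We set all variables to zero except for the following:
\begin{itemize}
\item the variables $\eta_m=z_{r,c+m-1}$ of ring $r$, with $m$ taken modulo $\ell$;
\item $\mu=z_{r-1,c}$ and $\nu=z_{r+1,c-1}$;
\item the \emph{auxiliary} variables $z_{i,c-1}$ for $r+1<i<i_{a+1}$, and, if $r=a$, also $z_{b-1,k-b}$ for $1\le b<a$.
\end{itemize}
Each other ring keeps at most one variable, so $D_{p,I}$ becomes $1-Y_r=1-\eta_1\cdots\eta_\ell$.

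We list the surviving $T$-walks, starting from the least head $t_{b,i}=k-b$. For $i\ne r$, an entry $t_{b,i}$ can be raised only if $z_{i,k-b}$ was kept, and then only by one. So among the exits only $t_{1,0}$ can be raised. In the second triangle, $\omega_0$ uses the $k$ leftmost nodes of each row until it is forced. If $t_{1,0}$ is raised by one, then $\pi_1$ rejoins its minimal position after a single left step. Thus each surviving head extends to exactly one surviving $T$-walk, with no further weight.

By \eqref{eq:inter}, the auxiliary entries form two chains, which must be raised before $t_{a,r-1}$ and before $t_{a+1,r+1}$ respectively. They impose no other conditions. We take the part of top degree in each auxiliary variable, which means that all these entries are raised.

Now $t_{a,r-1}$ may be raised, with weight $\mu$, and $t_{a+1,r+1}$ may be raised, with weight $\nu$. On ring $r$, the conditions \eqref{eq:inter} say the following.
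\begin{itemize}
\item For $b\ge a+2$, we have $t_{b,r}<s_{b-1,r}=k-b+1$, so $t_{b,r}$ is not raised.
\item We have $t_{a+1,r}<s_{a,r}\le c+1$ and $\beta_r(t_{a+1,r})\le t_{a+1,r+1}$. So $t_{a+1,r}$ can be raised at most once, and only when both $\mu$ and $\nu$ are used. Its weight is $z_{r,c-1}=\eta_\ell$.
\item We have $t_{a,r}=c+m$ with $m\ge0$, of weight $E_m=\eta_1\cdots\eta_m$. Using $\mu$ requires $m\ge1$. Using $\nu$ requires $\beta_r(c+m)>c$. This means $m\ge m_0$, where $m_0=2$ if $c=n-r-1$ and $m_0=1$ otherwise.
\end{itemize}
Since $E_{m+\ell}=Y_rE_m$, multiplying by $1-Y_r$ leaves
\begin{equation}\label{eq:face}
\sum_{m=0}^{\ell-1}E_m+\mu\sum_{m=1}^{\ell}E_m+\nu\,(1+\mu+\mu\eta_\ell)\sum_{m=m_0}^{m_0+\ell-1}E_m.
\end{equation}
As $\ell\ge4$, this has degree one in $\eta_{\ell-2}$. Take its top part, which consists of the terms with $m\ge\ell-2$. Divide by $E_{\ell-2}$ and then set $\eta_1=0$. With $\alpha=\eta_{\ell-1}$ and $\zeta=\eta_\ell$, we obtain
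\[
(1+\alpha)+\bigl(\mu+\nu+\mu\nu(1+\zeta)\bigr)(1+\alpha+\alpha\zeta)=\Psi.
\]
We have used only the two operations of Lemma~\ref{lem:D4}. So the $F$-polynomial is not in $\mathcal C$.
\end{proof}

\appendix
\section{Calculation Examples}

Take $n=3$ and a puncture $p$ of valence $2$. Then $\ell_1=4$ and $\ell_2=2$, and $\beta_1$ takes the values $0,1,1,2,2$ at $0,\dots,4$. Write $a_t=z_{1,t}$ with $t$ modulo $4$, and $b_t=z_{2,t}$ with $t$ modulo $2$.

\begin{example}
Let $\gamma$ be a radius of the once-punctured digon, and let $I=\{3\}$. This tag has one row. The reduced heads satisfy $0\le t_{1,1}\le3$ and $0\le t_{1,2}-\beta_1(t_{1,1})\le1$. They give
\[
F=1+b_0+a_0b_0(1+a_1)(1+b_1)+a_0a_1a_2b_0b_1(1+b_0).
\]
This is the weight polynomial of the six element poset with labels
\[
b_0\prec a_0\prec\{a_1,b_1\}\prec a_2\prec b_0,
\]
in which the two middle elements are incomparable.
\end{example}

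\begin{example}
Take the same arc with $I=\{2,3\}$, which has two rows. The exits are $(1,0)$. The matrix $B_1$ is invertible when $t_{2,1}=0$ and $1\le t_{1,1}\le4$, and when $t_{1,1}=4$ and $1\le t_{2,1}\le3$. In the second case the two paths overlap. On wire $2$ we need $\beta_1(t_{2,1})\le t_{2,2}<\beta_1(t_{1,1})$. The eight reduced heads give
\[
F=1+a_1+a_1a_2(1+a_3)(1+b_0)+a_0a_1a_2a_3b_0(1+a_1).
\]
For comparison, applying $\tau_{p,1}$ and then $\tau_{p,2}$ gives
\[
(1+a_1+a_1a_2+a_1a_2a_3)+b_0a_1a_2(1+a_3+a_3a_0+a_3a_0a_1),
\]
which is the same polynomial.
\end{example}

\begin{example}
Glue a triangle to the digon, so that the surface is a once-punctured triangle. Let $\gamma$ go from $p$ to the new vertex, with $I=\{2,3\}$. In \eqref{eq:face} we have $(\eta_1,\eta_2,\eta_3,\eta_4)=(a_1,a_2,a_3,a_0)$, $\mu=z_{0,1}$, $\nu=b_0$ and $m_0=2$. Set $b_1=z_{0,0}=0$ in the $F$-polynomial. The terms divisible by $a_2$ and not by $a_1^2$ then add up to $a_1a_2\Psi$, with $\alpha=a_3$ and $\zeta=a_0$. So this $\SL_3$ cluster variable has a $T$-walk expansion without signs, but no finite poset expansion with monomial labels.
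\end{example}

\begin{thebibliography}{BKKKY26}

\bibitem[BKKKY26]{BKKKY26} E. Banaian, W. Kang, E. Kelley, E. Kantarc\i{} O\u{g}uz and E. Y\i ld\i r\i m, \emph{Cluster expansions from punctured orbifolds}, arXiv:2605.04982.

\bibitem[CL20]{CL20} S. Chepuri and F. Lin, \emph{Symmetric group action of the birational $R$-matrix}, arXiv:2011.10128.

\bibitem[DWZ10]{DWZ10} H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II}, J. Amer. Math. Soc. 23 (2010).

\bibitem[DI26]{DI26} V. T. L. Dinh and I. C.-H. Ip, \emph{On the expansion formulas of cluster varieties from surfaces and their combinatorial properties}, arXiv:2602.21902.

\bibitem[FG06]{FG06} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[FST08]{FST08} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008).

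\bibitem[FT18]{FT18} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. 255 (2018).

\bibitem[FZ02]{FZ02} S. Fomin and A. Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. 15 (2002).

\bibitem[FZ07]{FZ07} S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. 143 (2007).

\bibitem[FP21]{FP21} C. Fraser and P. Pylyavskyy, \emph{Tensor diagrams and cluster combinatorics at punctures}, arXiv:2107.13069.

\bibitem[GV85]{GV85} I. Gessel and G. Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. 58 (1985).

\bibitem[GS18]{GS18} A. Goncharov and L. Shen, \emph{Donaldson--Thomas transformations of moduli spaces of $G$-local systems}, Adv. Math. 327 (2018).

\bibitem[Gr22]{Gr22} D. Grinberg, \emph{Petrie symmetric functions}, Algebr. Comb. 5 (2022).

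\bibitem[KOY22]{KOY22} E. Kantarc\i{} O\u{g}uz and E. Y\i ld\i r\i m, \emph{Cluster expansions: T-walks, labeled posets and matrix calculations}, arXiv:2211.08011.

\bibitem[LP13]{LP13} T. Lam and P. Pylyavskyy, \emph{Intrinsic energy is a loop Schur function}, J. Comb. 4 (2013).

\bibitem[LS15]{LS15} K. Lee and R. Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. 182 (2015).

\bibitem[MSW11]{MSW11} G. Musiker, R. Schiffler and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011).

\bibitem[PRS23]{PRS23} V. Pilaud, N. Reading and S. Schroll, \emph{Posets for $F$-polynomials in cluster algebras from surfaces}, arXiv:2311.06033.

\bibitem[Pr02]{Pr02} J. Propp, \emph{Lattice structure for orientations of graphs}, arXiv:math/0209005.

\bibitem[ST09]{ST09} R. Schiffler and H. Thomas, \emph{On cluster algebras arising from unpunctured surfaces}, Int. Math. Res. Not. (2009).

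\bibitem[We23]{We23} D. Weng, \emph{$F$-polynomials of Donaldson--Thomas transformations}, arXiv:2303.03466.

\bibitem[Wi20]{Wi20} J. Wilson, \emph{Surface cluster algebra expansion formulae via loop graphs}, arXiv:2006.13218.

\end{thebibliography}
\end{document}
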